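\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rs}{\mathbb{R}^N_*}

\begin{document}
\title[Embeddings of arbitrary order with power weights]{Embeddings of weighted Sobolev spaces of arbitrary order with arbitrary power weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rabier determined when the conditions $|x|^au\in L^\infty$ and $|x|^b\nabla u\in L^p$ on $\R^N\setminus\{0\}$ give control of $|x|^cu$ in $L^r$, for $1\le p,r<\infty$. We solve the corresponding problem for derivatives of all orders: for $0\le j<m$, we find all the real numbers $a,b,c$ and all $1\le p\le\infty$, $0<q,r\le\infty$ such that $\||x|^au\|_q+\||x|^b\nabla^mu\|_p$ controls $\||x|^c\nabla^ju\|_r$. Nothing is assumed about the support of $u$ or the local integrability of the weights.

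We also identify every multiplicative inequality between these three quantities, both on the full space and on $C_0^\infty(\R^N\setminus\{0\})$, and every case in which the embedding is compact.
\end{abstract}
\maketitle

\section{Introduction}

Let $N\ge1$ and write $\Rs:=\R^N\setminus\{0\}$. We fix integers $0\le j<m$, real numbers $a,b,c$ and exponents
\[
1\le p\le\infty,\qquad 0<q\le\infty,\qquad 0<r\le\infty.
\]
With $\|\cdot\|_s$ the (quasi) norm of $L^s(\R^N)$ and $\nabla^ku$ the array of the derivatives of order $k$ of $u$, as a distribution on $\Rs$, set
\[
A(u):=\||x|^au\|_q,\qquad B(u):=\||x|^b\nabla^mu\|_p,\qquad T(u):=\||x|^c\nabla^ju\|_r
\]
and
\begin{equation}\label{W}
W:=\{u\in L^1_{loc}(\Rs):\ |x|^au\in L^q,\ |x|^b\nabla^mu\in L^p\}.
\end{equation}
Then $W\subset W^{m,p}_{loc}(\Rs)$, so $T(u)\in[0,\infty]$ is defined on $W$. We say that \emph{the embedding holds} if
\begin{equation}\label{E}
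T(u)\le C\,(A(u)+B(u))
\end{equation}
for every $u\in W$. A stronger property is the multiplicative inequality
\begin{equation}\label{M}
T(u)\le C\,B(u)^\theta A(u)^{1-\theta},
\end{equation}
where $\theta\in[0,1]$. The conventions $1/\infty=0$ and $0^0=1$ are in force.

The main theorem of Rabier's paper \cite{R2} characterizes the embedding when $m=1$, $q=\infty$ and $1\le p,r<\infty$. His earlier paper \cite{R1} does so when $m=1$ and $1\le p,q,r<\infty$. (Values of $q,r$ below $1$ are allowed there if $N=1$.) Our purpose is to remove all these restrictions on $m,p,q$ and $r$.

The answer involves the numbers
\[
\alpha:=-a-\frac Nq,\qquad \beta:=m-b-\frac Np,\qquad \gamma:=j-c-\frac Nr.
\]
Changing $u(x)$ into $u(\lambda x)$ multiplies $A,B,T$ by $\lambda^\alpha,\lambda^\beta,\lambda^\gamma$, respectively. These numbers must be compared with the elements of
\[
D:=\{j,j+1,\dots,m-1\},
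\]
which are the degrees of the homogeneous polynomials annihilated by $\nabla^m$ but not by $\nabla^j$. We also need two affine functions of $\theta$:
\[
\sigma_\theta:=\frac\theta p+\frac{1-\theta}q-\frac1r,\qquad \delta_\theta:=\theta m-j-N\sigma_\theta .
\]
We call the case $r=\infty$, $p=\frac N{m-j}>1$ \emph{exceptional}. Consider the following conditions on $\theta\in[0,1]$. Unless a value of $d$ is specified, the last two are required for every $d\in D$.
\begin{itemize}
\item[(C1)] $\gamma=\theta\beta+(1-\theta)\alpha$.
\item[(C2)] $\theta\ge j/m$ and $\delta_\theta\ge0$. In the exceptional case, also $\theta=0$.
\item[(C3)] If $\theta=j/m$ or $\gamma=\beta$, then $\sigma_\theta\ge0$.
\item[(C4)] If $\gamma=\beta=d$, then $\sigma_\theta\ge\theta$.
\item[(C5)] $d$ is not strictly between $\alpha$ and $\gamma$. If $d=\gamma\ne\alpha$, then $r=\infty$. If $d=\alpha$ and $\theta>0$, then $q<\infty$.
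\end{itemize}

\begin{theorem}\label{main}
The embedding holds if and only if one of the following is true:

\noindent(i) Some $\theta\in[0,1]$ satisfies (C1)--(C5).

\noindent(ii) $\alpha=\beta=\gamma\in D$, $r\ge q$, and some $\theta\in[0,1]$ satisfies (C2) and (C3).

\noindent In addition:

\noindent(iii) Given $\theta\in[0,1]$, inequality \eqref{M} holds on $W$ if and only if $\theta$ satisfies (C1)--(C5).

\noindent(iv) Given $\theta\in[0,1]$, inequality \eqref{M} holds on $C_0^\infty(\Rs)$ if and only if $\theta$ satisfies (C1)--(C4).

\noindent(v) When the embedding holds, it is compact if and only if $\alpha\ne\beta$ and the number $\theta$ defined by (C1) satisfies $j/m<\theta<1$ and $\delta_\theta>0$.

\noindent All these statements remain true if $W$ is replaced by any subspace of $W$ containing $W\cap C^\infty(\R^N)$.
\end{theorem}

Compactness means that every bounded sequence $(u_n)$ in $W$ has a subsequence along which $|x|^c\nabla^ju_n$ converges in $L^r$. If $\alpha\neq\beta$, then (C1) leaves only one value of $\theta$ to be tested. If $\alpha=\beta$, the admissible values of $\theta$ are found by solving a few linear inequalities.

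The main theorem of \cite{R2} is recovered in Section \ref{examples}. The last sentence of Theorem \ref{main} applies to the space obtained by writing $\R^N$ instead of $\Rs$ in \eqref{W}. For that space, the necessity of the conditions was left open in general in \cite{R1,R2}. It is also asserted without proof in \cite{R2} that the first order inequalities have a wider range of validity on $C_0^\infty(\Rs)$. Part (iv) gives the exact range, at every order. On the other hand, we do not address the refinement in \cite{R2} for $r\le p$, in which only the radial derivative is used. Also, \cite{R2} announces a separate treatment of $m=1$, $r=\infty$, and no priority is claimed for that case.

For $u\in C_0^\infty(\R^N)$ and locally integrable weights, \eqref{M} is the inequality of Caffarelli, Kohn and Nirenberg \cite{CKN} if $m=1$ and of Lin \cite{Lin} if $m>1$. Conditions of the form (C1)--(C3) come from these works. Local integrability forces $\alpha<0$ and $\gamma<j$, so that (C4) and (C5) are void in that setting. Derivatives of fractional order are considered by Duarte and Silva \cite{DS} and by Maldonado and Soria \cite{MS}. The latter characterize the interpolation inequalities for products of power weights in Muckenhoupt classes, and allow exponents below $1$.

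Without local integrability, sufficient conditions for orders at most $1$ and functions vanishing near $0$ or near infinity are due to Nguyen and Squassina \cite{NS} and to Mallick and Nguyen \cite{MN}. The failure of \eqref{M} when $m=1$, $N\ge2$, $\theta>0$ and $\alpha=\beta=\gamma=0$ is shown in \cite{R1} and \cite{SSS}; it is an instance of (C4). At higher order, see Brown and Hinton \cite{BH} for sufficient conditions on a half-line, and Rabier \cite{R3} for Hardy--Sobolev--Morrey inequalities modulo polynomials, with finitely many growth rates excluded. Sufficient conditions for compactness appear in \cite{ZZ} and \cite{Dong}. We know of no earlier characterization for $m>1$ that covers all power weights, whether on $W$ or on $C_0^\infty(\Rs)$.

The proofs in \cite{R2} use the Kelvin transform and the substitution of powers of $|u|$ for $u$, neither of which preserves the class of spaces \eqref{W} when $m>1$. We use dyadic annuli instead. On each one, $u$ is split into a polynomial and a remainder, and the polynomials of neighboring annuli are compared. With constants in place of polynomials, this is the scheme of \cite{NS}, and annular decompositions already occur in \cite{CKN}. Here the homogeneous components of the polynomials decouple, so that there is one first order problem on $\mathbb Z$ for each $d\in D$. The remainders account for (C2) and (C3), and the discrete problems for (C4) and (C5).

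Necessity is proved in Section \ref{nec}. After the preliminaries of Sections \ref{back} and \ref{disc}, sufficiency is proved in Sections \ref{mult} and \ref{res}, and part (v) in Section \ref{comp}. No result of \cite{R1,R2} is used.

Below, $C$ is a positive constant depending only on the parameters, and $f\approx g$ means $C^{-1}g\le f\le Cg$. We fix $\zeta\in C_0^\infty(\R^N)$, equal to $1$ for $|x|\le\frac12$ and to $0$ for $|x|\ge1$. Let $\Gamma:=\Rs$ if $N\ge2$ and $\Gamma:=(0,\infty)$ if $N=1$, and define the connected sets
\[
\Omega:=\{x\in\Gamma:1<|x|<2\},\qquad \Omega':=\{x\in\Gamma:\tfrac12<|x|<4\}.
\]

\section{Necessity}\label{nec}

Set $\varphi:=x_1^j\zeta$ and $x_0:=(\frac32,0,\dots,0)$. For $0<\varepsilon\le\frac14$, let $\varphi_\varepsilon(x):=\varphi((x-x_0)/\varepsilon)$, and let $\psi_\varepsilon$ be a sum of $\approx\varepsilon^{-N}$ translates of $\varphi_\varepsilon$ with disjoint supports contained in $\Omega$. Then
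\begin{align}
(A,B,T)(\varphi_\varepsilon)&\approx(\varepsilon^{N/q},\ \varepsilon^{N/p-m},\ \varepsilon^{N/r-j}),\label{phi}\\
(A,B,T)(\psi_\varepsilon)&\approx(1,\ \varepsilon^{-m},\ \varepsilon^{-j}).\label{psi}
\end{align}
For a sum of functions with disjoint supports, $A,B,T$ are the $\ell^q,\ell^p,\ell^r$ (quasi) norms of their values on the summands.

\begin{theorem}\label{necM}
If \eqref{M} holds on $C_0^\infty(\Rs)$, then $\theta$ satisfies (C1)--(C4). If it holds on $W\cap C^\infty(\R^N)$, then $\theta$ also satisfies (C5).
\end{theorem}

\begin{proof}
(C1) follows by dilation.

(C2) Letting $\varepsilon\to0$ in \eqref{psi} gives $\theta m\ge j$, and in \eqref{phi} gives $\delta_\theta\ge0$. In the exceptional case, let $w_n:=\sum_{i=2}^{n+1}2^{-ij}\varphi_{2^{-i}}$. Near $x_0$ we have $\partial_1^jw_n=n\,j!$. Since $\nabla^m\varphi$ vanishes outside $\{\frac12<|x|<1\}$, the $m$-th derivatives of the summands live on disjoint sets. By \eqref{phi}, the $i$-th summand has $B\approx1$ and $A\approx2^{-i(j+N/q)}$. As $A^{\min\{1,q\}}$ is subadditive,
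\begin{equation}\label{log}
T(w_n)\ge \frac nC,\quad B(w_n)\le Cn^{1/p},\quad
A(w_n)\le\begin{cases}Cn&\text{if }j=0,\ q=\infty,\\ C&\text{otherwise.}\end{cases}
\end{equation}
Since $p>1$, \eqref{M} forces $\theta=0$.

(C3) Suppose $\gamma=\beta$, so that $\theta=1$ or $\alpha=\beta$. For $k\in\mathbb Z$, let
\begin{equation}\label{ek}
e_k(x):=2^{k\beta}\varphi_{1/4}(2^{-k}x),\qquad\text{so that}\quad (A,B,T)(e_k)\approx(2^{k(\beta-\alpha)},1,1).
\end{equation}
Testing \eqref{M} on $e_1+\dots+e_n$ gives $n^{1/r}\le Cn^{\theta/p+(1-\theta)/q}$, whence $\sigma_\theta\ge0$.

Suppose next that $\theta=j/m$ and $\gamma\ne\beta$, hence $\alpha\ne\beta$. There are infinitely many $k\in\mathbb Z$ with $\varepsilon_k:=2^{-k(\beta-\alpha)/m}\le\frac14$. For these $k$, let
\begin{equation}\label{fk}
f_k(x):=2^{k\alpha}\psi_{\varepsilon_k}(2^{-k}x),\qquad\text{so that}\quad (A,B,T)(f_k)\approx(1,1,1)
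\end{equation}
by \eqref{psi} and (C1). A sum of $n$ such functions gives $\sigma_\theta\ge0$ again.

(C4) Let $\gamma=\beta=d\in D$. Choose $\chi\in C_0^\infty(\R)$ with $\chi=1$ on $[0,1]$ and set $g_n(x):=x_1^d\,\chi(n^{-1}\ln|x|)$. Since $\nabla^mx_1^d=0$, every nonzero term in Leibniz' formula contains a derivative of $\chi$. Thus $|\nabla^mg_n|\le Cn^{-1}|x|^{d-m}$. Moreover, $|\ln|x||\le Cn$ on the support of $g_n$, and $g_n=x_1^d$ for $1<|x|<e^n$. Therefore
\begin{equation}\label{gn}
T(g_n)\ge C^{-1}n^{1/r},\qquad B(g_n)\le Cn^{1/p-1},\qquad A(g_n)\le Cn^{1/q}\ \text{ if }\alpha=\beta.
\end{equation}
As $\theta=1$ or $\alpha=\beta$, \eqref{M} yields $\sigma_\theta\ge\theta$.

(C5) Let $d\in D$. If $\alpha<d$, then $x_1^d\zeta\in W$. The finiteness of $T(x_1^d\zeta)$ requires $\gamma<d$, or else $\gamma=d$ and $r=\infty$. If $\alpha>d$, then $x_1^d(1-\zeta)\in W$, which similarly requires $\gamma>d$, or else $\gamma=d$ and $r=\infty$. Finally, if $\alpha=d$ and $q=\infty$, then $x_1^d\in W$ and $B(x_1^d)=0<T(x_1^d)$, so $\theta=0$.
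\end{proof}

\begin{corollary}\label{necE}
If \eqref{E} holds on $W\cap C^\infty(\R^N)$, then (i) or (ii) of Theorem \ref{main} is true.
\end{corollary}

\begin{proof}
By dilation, $T(u)\le C(\lambda^{\alpha-\gamma}A(u)+\lambda^{\beta-\gamma}B(u))$ for all $\lambda>0$. Hence $\gamma$ lies in the closed interval with endpoints $\alpha$ and $\beta$. If $\alpha\ne\beta$, define $\theta$ by (C1). Taking the infimum over $\lambda$ gives \eqref{M}, and Theorem \ref{necM} gives (i).

Suppose now that $\alpha=\beta=\gamma$. We claim that some $\theta$ satisfies (C2) and (C3). In the exceptional case, \eqref{log} forces $j=0$ and $q=\infty$, and $\theta=0$ will do. Otherwise, it suffices to find $\theta\in[0,1]$ with $\sigma_\theta\ge0$ and $\delta_\theta\ge0$, since then $\theta m-j=\delta_\theta+N\sigma_\theta\ge0$.

If there is no such $\theta$, the segment $\{(\sigma_\theta,\delta_\theta):0\le\theta\le1\}$ can be strictly separated from the quadrant $[0,\infty)^2$. So there are $s,t\ge0$ with $s\sigma_\theta+t\delta_\theta<0$ for $\theta=0$ and $\theta=1$. After a small perturbation and a normalization, $s=1$ and $t>0$. For large $n$, let $\varepsilon:=n^{-t}$ and $u(x):=\sum_{k=1}^n2^{k\beta}\varphi_\varepsilon(2^{-k}x)$. By \eqref{phi},
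\[
A(u)/T(u)\approx n^{\sigma_0+t\delta_0}\to0,\qquad B(u)/T(u)\approx n^{\sigma_1+t\delta_1}\to0.
\]
This contradicts \eqref{E} and proves the claim.

If $\gamma\notin D$, then (C4) and (C5) are void and (i) holds. If $\gamma\in D$, then \eqref{gn} gives $n^{1/r}\le C(n^{1/q}+1)$. Thus $r\ge q$ and (ii) holds.
\end{proof}

\section{Background}\label{back}

The (quasi) norms of $L^s(G)$ and $W^{m,p}(G)$ are denoted by $\|\cdot\|_{s,G}$ and $\|\cdot\|_{m,p,G}$. If $G$ is a bounded connected open set with smooth boundary, the following facts are classical (\cite{AF}, \cite{Maz}).

\emph{Poincar\'e's inequality.} For $v\in W^{m,p}(G)$ there is a polynomial $\pi_0$ of degree less than $m$ with $\|v-\pi_0\|_{m,p,G}\le C\|\nabla^mv\|_{p,G}$.

\emph{Sobolev's inequality.} If $\delta_1=m-j-\frac Np+\frac Nr\ge0$ and the case is not exceptional, then $\|\nabla^jv\|_{r,G}\le C\|v\|_{m,p,G}$.

We also use the inequality of Gagliardo \cite{Gag} and Nirenberg \cite{Nir} in its basic form: if $1\le p,q\le\infty$ and $\frac1s=\frac j{mp}+\frac{m-j}{mq}$, then
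\begin{equation}\label{GN}
\|\nabla^jw\|_s\le C\|\nabla^mw\|_p^{j/m}\|w\|_q^{1-j/m},\qquad w\in C_0^\infty(\R^N).
\end{equation}

\subsection{Approximation by polynomials}

\begin{lemma}\label{poly}
Let $G$ be as above and $v\in W^{m,p}(G)\cap L^q(G)$. There is a polynomial $\pi$ of degree less than $m$ such that
\[
\|v-\pi\|_{m,p,G}\le C\|\nabla^mv\|_{p,G}\qquad\text{and}\qquad\|\pi\|_{\infty,G}\le C\|v\|_{q,G}.
\]
In particular, $\|v\|_{m,p,G}\le C(\|\nabla^mv\|_{p,G}+\|v\|_{q,G})$.
\end{lemma}

\begin{proof}
Let $\pi_0$ be given by Poincar\'e's inequality and let $s:=\min\{1,q\}$. All quasi-norms on a finite dimensional space are equivalent, so
\[
\|\pi_0\|_{\infty,G}+\|\pi_0\|_{m,p,G}\le C\|\pi_0\|_{s,G}\le C(\|v\|_{q,G}+\|\nabla^mv\|_{p,G}).
\]
Take $\pi=\pi_0$ if $\|\nabla^mv\|_{p,G}\le\|v\|_{q,G}$, and $\pi=0$ otherwise.
\end{proof}

\subsection{A local interpolation inequality}

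The next lemma is classical for $q,r\ge1$. To cover all the exponents we give a proof, by the familiar device of choosing balls on which two terms balance (see \cite[Section 1.4]{Maz}).

\begin{lemma}\label{local}
If $\theta\in[0,1]$ satisfies (C2), then
\[
\|\nabla^jv\|_{r,\Omega}\le C\|v\|_{m,p,\Omega'}^\theta\|v\|_{q,\Omega'}^{1-\theta},\qquad v\in W^{m,p}(\Omega')\cap L^q(\Omega').
\]
\end{lemma}

\begin{proof}
In the exceptional case, (C2) gives $\theta=0$, $j=0$ and $q=r=\infty$, and there is nothing to prove. We exclude it from now on.

Let $G:=\{x\in\Gamma:\frac34<|x|<3\}$. It suffices to prove the inequality with $G$ in place of $\Omega'$, for $v$ smooth near $\overline G$. Indeed, one can then mollify and use Fatou's lemma on the left. On the right one uses Young's inequality or, if $q<1$, the convergence of the mollified functions in $L^1(G)$.

\emph{Case 1: $\delta_1<0$.} Since $\delta_\theta\ge0$, the slope $m-\frac Np+\frac Nq$ of $\tau\mapsto\delta_\tau$ is negative, so $q>p\ge1$. For $j/m\le\tau\le1$, define $s_\tau$ by
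\[
\frac1{s_\tau}:=\frac\tau p+\frac{1-\tau}q-\frac{\tau m-j}N=\frac1r-\frac{\delta_\tau}N .
\]
Note that $s_1<\infty$. The inequality $\|\nabla^jv\|_{s_\tau,\Omega}\le C\|v\|_{m,p,G}^\tau\|v\|_{q,G}^{1-\tau}$ holds for $\tau=1$ by Sobolev's inequality. It holds for $\tau=j/m$ by \eqref{GN}, applied to the product of $v$ with a cut-off function. By H\"older's inequality it holds for $\tau=\theta$, and $r\le s_\theta$.

\emph{Case 2: $\delta_1\ge0$.} If $\|v\|_{q,G}\ge\|v\|_{m,p,G}$, Sobolev's inequality gives the result. So assume $\|v\|_{q,G}<\|v\|_{m,p,G}$ and set $g:=|\nabla^mv|+K\|v\|_{q,G}$, with a constant $K$ to be fixed. Then $\|g\|_{p,G}\le C\|v\|_{m,p,G}$. For a ball $Q\subset G$ of radius $\rho$, let
\[
F_1(Q):=\rho^{m-N/p}\|g\|_{p,Q},\qquad F_0(Q):=\rho^{-N/q}\|v\|_{q,Q}.
\]
Sobolev's inequality and Lemma \ref{poly} on the unit ball give, after rescaling,
\begin{equation}\label{ball}
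\|\nabla^jv\|_{r,Q}\le C\rho^{N/r-j}(F_1(Q)+F_0(Q)).
\end{equation}

Consider the balls of radius $\rho\le\frac14$ centered at a point $x\in\Omega$ with $v(x)\ne0$. Both $F_0$ and $F_1$ are continuous in $\rho$. As $\rho\to0$, $F_1$ tends to $0$ and $F_0$ has a positive limit. At $\rho=\frac14$ we have $F_1\ge F_0$ if $K$ is large enough, depending only on the parameters. Hence $F_1=F_0$ for some radius.

By Besicovitch's covering theorem, $\{x\in\Omega:v(x)\neq0\}$ is covered by countably many balls $Q_i\subset G$, with radii $\rho_i\le\frac14$ and overlap bounded in terms of $N$, such that $F_1(Q_i)=F_0(Q_i)$. By \eqref{ball},
\[
\|\nabla^jv\|_{r,Q_i}\le C\rho_i^{N/r-j}F_1(Q_i)^\theta F_0(Q_i)^{1-\theta}=C\rho_i^{\delta_\theta}\|g\|_{p,Q_i}^\theta\|v\|_{q,Q_i}^{1-\theta}.
\]
Since $\nabla^jv=0$ a.e.\ on $\{v=0\}$, it remains to bound the $\ell^r$ norm of the right side by $C\|g\|_{p,G}^\theta\|v\|_{q,G}^{1-\theta}$. If $\sigma_\theta\ge0$, this follows from $\rho_i^{\delta_\theta}\le1$ and H\"older's inequality. If $\sigma_\theta<0$, then $\frac1r=|\sigma_\theta|+\frac\theta p+\frac{1-\theta}q$, and $\delta_\theta\ge N|\sigma_\theta|$ because $\theta m\ge j$. The bound now follows from H\"older's inequality with three factors and $\sum_i\rho_i^N\le C$.
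\end{proof}

\section{Two inequalities for sequences}\label{disc}

All sequences in this section are indexed by $k\in\mathbb Z$.

\begin{lemma}\label{seq}
Let $\theta\in[0,1]$ satisfy (C1). Let $X_k,Y_k,Z_k\ge0$ and suppose that $\mathsf A:=\|(2^{-k\alpha}X_k)\|_{\ell^q}$ and $\mathsf B:=\|(2^{-k\beta}Y_k)\|_{\ell^p}$ are finite. Then
\[
\|(2^{-k\gamma}Z_k)\|_{\ell^r}\le C\,\mathsf B^\theta\mathsf A^{1-\theta}
\]
in each of the following cases:

\noindent(i) $\sigma_\theta\ge0$ and $Z_k\le Y_k^\theta X_k^{1-\theta}$.

\noindent(ii) $\alpha\ne\beta$ and $Z_k\le Y_k^\tau X_k^{1-\tau}$ for two values $\tau=\theta_\pm$ with $0\le\theta_-<\theta<\theta_+\le1$.
\end{lemma}

\begin{proof}
Part (i) is H\"older's inequality. In (ii) we may assume $\mathsf A\mathsf B>0$, for otherwise $Z_k=0$. With $t_k:=2^{k(\beta-\alpha)}\mathsf B/\mathsf A$,
\[
2^{-k\gamma}Z_k\le\mathsf B^\theta\mathsf A^{1-\theta}\min\{t_k^{\theta_+-\theta},t_k^{\theta_--\theta}\}.
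\]
On each of the sets $\{k:t_k\le1\}$ and $\{k:t_k>1\}$, the minimum is a geometric progression with a fixed ratio different from $1$ and with terms at most $1$. Its $\ell^r$ norm is therefore at most $C$.
\end{proof}

\begin{lemma}\label{hardy}
Fix $d\in D$. Let $\theta\in[0,1]$ satisfy (C1)--(C3), and (C4) for this $d$. Let $(h_k)$ be a sequence in a normed space such that
\[
\mathsf A:=\|(2^{k(d-\alpha)}|h_k|)\|_{\ell^q}<\infty,\qquad \mathsf B:=\|(2^{k(d-\beta)}|h_{k+1}-h_k|)\|_{\ell^p}<\infty.
\]
If $(h_k)$ has finite support, or if (C5) holds for this $d$, then
\[
\mathsf T:=\|(2^{k(d-\gamma)}|h_k|)\|_{\ell^r}\le C\,\mathsf B^\theta\mathsf A^{1-\theta}.
\]
\end{lemma}

\begin{proof}
If $\theta=0$, then $\gamma=\alpha$ and $j=0$, and $r\ge q$ by (C3). Thus $\mathsf T\le\mathsf A$.

Let $\theta>0$. In this proof we write $\alpha,\beta,\gamma$ for $\alpha-d,\beta-d,\gamma-d$, so that $d$ becomes $0$ in (C4) and (C5). Replacing $h_k$ by $h_{-k}$ reverses the signs of $\alpha,\beta,\gamma$. This preserves the hypotheses and changes $\mathsf B$ only by a constant factor. We may thus assume that $\beta\ge0$, and that $\alpha\le0$ if $\beta=0$. Three cases remain.

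\emph{Case 1: $\beta>0$, and either the support is finite, or $\alpha\ge0$ and (C5) holds.} Then $h_k\to0$ as $k\to-\infty$. (If $\alpha=0$, use that (C5) gives $q<\infty$.) Hence
\[
2^{-k\beta}|h_k|\le\sum_{i<k}2^{-(k-i)\beta}\,2^{-i\beta}|h_{i+1}-h_i|,
\]
and Young's inequality gives $\|(2^{-k\beta}|h_k|)\|_{\ell^p}\le C\mathsf B$. Now use Lemma \ref{seq} with $X_k=Y_k=Z_k=|h_k|$. Part (i) applies if $\sigma_\theta\ge0$. Otherwise $\gamma\ne\beta$ by (C3), so $\alpha\ne\beta$ and $\theta<1$, and part (ii) applies with $\theta_-=0$, $\theta_+=1$.

\emph{Case 2: $\alpha<0$, and either $\beta=0$, or $\beta>0$ and (C5) holds.} In both situations $\alpha<\gamma\le0$. If $\theta=1$, then $\gamma=\beta=0$, and (C4) gives $p=1$ and $r=\infty$. Since $h_k\to0$ as $k\to+\infty$, we get $\mathsf T\le\mathsf B$.

Let $\theta<1$. Then either $\gamma<0$, or $\gamma=0<\beta$ and $r=\infty$ by (C5). For $k\ge0$ we have $2^{-k\gamma}|h_k|\le2^{-k(\gamma-\alpha)}\mathsf A$. For $k<0$,
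\[
|h_k|\le|h_0|+\sum_{i=k}^{-1}|h_{i+1}-h_i|\le\mathsf A+\mathsf B\sum_{i=k}^{-1}2^{i\beta}.
\]
The last sum is at most $|k|$, and it is bounded if $\beta>0$. It follows that $\mathsf T\le C(\mathsf A+\mathsf B)$. Applied to the shifted sequence $(h_{k+n})_k$, this reads
\[
\mathsf T\le C(2^{n(\alpha-\gamma)}\mathsf A+2^{n(\beta-\gamma)}\mathsf B),\qquad n\in\mathbb Z.
\]
The infimum over $n$ is at most $C\mathsf B^\theta\mathsf A^{1-\theta}$.

\emph{Case 3: $\alpha=\beta=\gamma=0$.} Condition (C4) says that
\begin{equation}\label{s}
\frac1r\le\frac1s:=\frac{1-\theta}q-\theta\Big(1-\frac1p\Big).
\end{equation}
If $q=\infty$, this forces $p=1$ and $r=\infty$. Also (C5) fails, so the support is finite and $\mathsf T=\mathsf A\le\mathsf B$.

Let $q<\infty$. Then $h_k\to0$ as $|k|\to\infty$, so $M:=\sup_k|h_k|$ is attained at some index $n$. We may assume $M>0$. Let $L\ge1$ be the least integer with $|h_{n+L}|\le M/2$. Then
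\[
M/2\le L^{1-1/p}\,\mathsf B\qquad\text{and}\qquad M/2\le L^{-1/q}\mathsf A.
\]
Define $\theta_0\in(0,1]$ by $(1-\theta_0)/q=\theta_0(1-1/p)$. Eliminating $L$ gives $M\le2\mathsf B^{\theta_0}\mathsf A^{1-\theta_0}$. By \eqref{s}, $q/s=1-\theta/\theta_0\ge0$, and so
\[
\mathsf T\le\|(|h_k|)\|_{\ell^s}\le M^{\theta/\theta_0}\mathsf A^{1-\theta/\theta_0}\le2\,\mathsf B^\theta\mathsf A^{1-\theta}.\qedhere
\]
\end{proof}

\section{The embedding theorem in the multiplicative case}\label{mult}

If $N=1$, the two half-lines can be treated separately and in the same way. Thus we work on $\Gamma$ in all the sufficiency proofs.

Given $u\in W$ and $k\in\mathbb Z$, set $u_k(x):=u(2^kx)$ and
\[
X_k:=\|u_k\|_{q,\Omega'},\qquad Y_k:=\|\nabla^mu_k\|_{p,\Omega'},\qquad T_k:=\||x|^c\nabla^ju\|_{r,2^k\Omega}.
\]
Since the sets $2^k\Omega'$ have bounded overlap, a change of variables gives
\begin{equation}\label{XY}
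\|(2^{-k\alpha}X_k)\|_{\ell^q}\le CA(u),\quad\|(2^{-k\beta}Y_k)\|_{\ell^p}\le CB(u),\quad T(u)=\|(T_k)\|_{\ell^r}.
\end{equation}
Apply Lemma \ref{poly} to $u_k$ on $\Omega'$ and write the result as
\[
u_k=v_k+\sum_{d=0}^{m-1}2^{kd}h_{k,d},
\]
where $h_{k,d}$ is a homogeneous polynomial of degree $d$. With $|\cdot|$ a fixed norm on the polynomials of degree less than $m$,
\begin{equation}\label{dec}
\|v_k\|_{m,p,\Omega'}\le CY_k,\qquad\|v_k\|_{q,\Omega'}\le CX_k,\qquad2^{kd}|h_{k,d}|\le CX_k.
\end{equation}
If $x\in\Omega$, then $x/2\in\Omega'$ and $u_k(x)=u_{k+1}(x/2)$. That is,
\[
\sum_{d=0}^{m-1}2^{kd}(h_{k+1,d}-h_{k,d})(x)=v_k(x)-v_{k+1}(x/2).
\]
The $L^p(\Omega)$ norm of a polynomial of degree less than $m$ controls each of its homogeneous components. Therefore
\begin{equation}\label{diff}
2^{kd}|h_{k+1,d}-h_{k,d}|\le C(Y_k+Y_{k+1}).
\end{equation}
Finally, let $Z_k:=\|\nabla^jv_k\|_{r,\Omega}$. As $\nabla^jh_{k,d}=0$ for $d<j$,
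\begin{equation}\label{Tk}
T_k\le C2^{-k\gamma}\|\nabla^ju_k\|_{r,\Omega}\le C\Big(2^{-k\gamma}Z_k+\sum_{d\in D}2^{k(d-\gamma)}|h_{k,d}|\Big).
\end{equation}

\begin{lemma}\label{parts}
Let $u\in W$ and let $\theta\in[0,1]$ satisfy (C1)--(C3). Then
\begin{equation}\label{rem}
\|(2^{-k\gamma}Z_k)\|_{\ell^r}\le CB(u)^\theta A(u)^{1-\theta}.
\end{equation}
Suppose also that (C4) holds for some $d\in D$, and that either $u\in C_0^\infty(\Rs)$ or (C5) holds for this $d$. Then
\begin{equation}\label{pol}
\|(2^{k(d-\gamma)}|h_{k,d}|)\|_{\ell^r}\le CB(u)^\theta A(u)^{1-\theta}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{local} and \eqref{dec}, $Z_k\le CY_k^\tau X_k^{1-\tau}$ for each $\tau\in[0,1]$ satisfying (C2). If $\sigma_\theta\ge0$, then \eqref{rem} follows from Lemma \ref{seq}(i) and \eqref{XY}.

If $\sigma_\theta<0$, then (C3) gives $\theta>j/m$ and $\gamma\ne\beta$. Hence $\alpha\ne\beta$, $\theta<1$ and $\delta_\theta>0$. The case is not exceptional, because $\theta>0$. So every $\tau$ close to $\theta$ satisfies (C2), and Lemma \ref{seq}(ii) gives \eqref{rem}.

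By \eqref{XY}, \eqref{dec} and \eqref{diff}, Lemma \ref{hardy} applies to $h_k=h_{k,d}$ with $\mathsf A\le CA(u)$ and $\mathsf B\le CB(u)$. Note that, by \eqref{dec}, this sequence has finite support if $u\in C_0^\infty(\Rs)$. This proves \eqref{pol}.
\end{proof}

\begin{theorem}\label{suff}
If $\theta\in[0,1]$ satisfies (C1)--(C4), then \eqref{M} holds on $C_0^\infty(\Rs)$. If $\theta$ also satisfies (C5), then \eqref{M}, and hence \eqref{E}, holds on $W$.
\end{theorem}

\begin{proof}
Take the $\ell^r$ norm in \eqref{Tk} and use Lemma \ref{parts}.
\end{proof}

With Theorem \ref{necM}, this proves parts (iii) and (iv) of Theorem \ref{main}, as well as the sufficiency of (i).

\section{The embedding theorem when $\alpha=\beta=\gamma\in D$}\label{res}

\begin{theorem}
Suppose that $\alpha=\beta=\gamma\in D$, that $r\ge q$, and that some $\theta\in[0,1]$ satisfies (C2) and (C3). Then \eqref{E} holds on $W$.
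\end{theorem}

\begin{proof}
Condition (C1) is trivial, and (C4) and (C5) are void for each $d\ne\gamma$. So Lemma \ref{parts} bounds the $\ell^r$ norm of every term on the right of \eqref{Tk} by $C(A(u)+B(u))$, except for the term with $d=\gamma$. For that term, \eqref{dec} and \eqref{XY} give
\[
\|(|h_{k,\gamma}|)\|_{\ell^r}\le\|(|h_{k,\gamma}|)\|_{\ell^q}\le CA(u).\qedhere
\]
\end{proof}

In view of Corollary \ref{necE}, the characterization of the embedding is complete.

\section{Compactness}\label{comp}

\begin{theorem}\label{cpt}
Suppose that the embedding holds. It is compact if and only if $\alpha\ne\beta$ and the number $\theta$ defined by (C1) satisfies $j/m<\theta<1$ and $\delta_\theta>0$.
\end{theorem}

\begin{proof}
Recall that $\gamma=\beta$ if $\alpha=\beta$, and that $\theta$ satisfies (C1)--(C5) if $\alpha\ne\beta$.

\emph{Necessity.} Compactness fails if there is a sequence in $C_0^\infty(\Rs)$, bounded in $W$ and with $T\approx1$, whose $j$-th derivatives tend to $0$ a.e. If $\gamma=\beta$, take the functions \eqref{ek} with $k(\beta-\alpha)\le0$ and $|k|\to\infty$. This covers both $\alpha=\beta$ and $\theta=1$. If $\alpha\ne\beta$ and $\theta=j/m$, take the functions \eqref{fk}.

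If $\alpha\ne\beta$ and $\delta_\theta=0$, define $\kappa$ and $\mu$ by
\[
\mu:=\kappa\alpha+\frac Nq=\kappa\beta+\frac Np-m.
\]
Then also $\mu=\kappa\gamma+\frac Nr-j$. By \eqref{phi}, the functions $\varepsilon^{-\mu}\varphi_\varepsilon(\varepsilon^\kappa x)$ have $A,B,T\approx1$. As $\varepsilon\to0$, their supports shrink to a point or escape to infinity, as required.

\emph{Sufficiency.} We first estimate the tails of a function $u$ with $A(u)+B(u)\le1$. For small $\eta>0$, let $\theta_\pm:=\theta\pm\eta$ and $\gamma_\pm:=\gamma\pm\eta(\beta-\alpha)$. The pairs $(\theta_\pm,\gamma_\pm)$ satisfy (C1) and (C2), and (C3) and (C4) are void for them. They also satisfy (C5) for each $d\ne\gamma$. The decomposition of Section \ref{mult} does not depend on $c$, so Lemma \ref{parts} applies to both pairs. With $\nu:=\eta|\beta-\alpha|$, it gives
\[
2^{-k\gamma}Z_k+\sum_{d\in D\setminus\{\gamma\}}2^{k(d-\gamma)}|h_{k,d}|\le C2^{-\nu|k|}.
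\]
If $\gamma\in D$, then $r=\infty$ by (C5), and \eqref{XY}--\eqref{diff} give
\[
|h_{k+1,\gamma}-h_{k,\gamma}|\le C\min\{2^{k(\alpha-\gamma)},2^{k(\beta-\gamma)}\}\le C2^{-\nu|k|}.
\]
In that case $\sup_{|k|\ge K}|h_{k,\gamma}|\le|h_{K,\gamma}|+|h_{-K,\gamma}|+C2^{-\nu K}$ for $K\geq1$. Altogether, by \eqref{Tk} and \eqref{dec},
\begin{equation}\label{tail}
\|(T_k)_{|k|\ge K}\|_{\ell^r}\le C2^{-\nu K}+C_K(X_K+X_{-K}),
\end{equation}
where $C$ is independent of $K$, and $C_K=0$ if $r<\infty$.

Now let $(u^n)$ be bounded in $W$. By Lemma \ref{poly}, it is bounded in $W^{m,p}_{loc}(\Gamma)$.

Suppose $r<\infty$. By the Rellich--Kondrachov theorem, $\nabla^ju^n$ converges a.e.\ along a subsequence. Since $\delta_\theta>0$, Lemma \ref{local} shows that $\nabla^ju^n$ is bounded in $L^{\tilde r}_{loc}$ for some $\tilde r>r$. The subsequence therefore converges in $L^r_{loc}$.

Suppose $r=\infty$. Then $\delta_0\le0<\delta_\theta$, so $\delta_1=m-j-N/p>0$. By the Rellich--Kondrachov theorem, a subsequence of $(u^n)$ converges locally uniformly, together with its derivatives of order at most $j$.

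In either case, apply \eqref{tail} to a fixed multiple of $u^n-u^{n'}$. Along the subsequence, we obtain $\limsup_{n,n'\to\infty}T(u^n-u^{n'})\le C2^{-\nu K}$ for every $K$. Hence $|x|^c\nabla^ju^n$ is a Cauchy sequence in $L^r$.
\end{proof}

All the counterexamples used here and in Section \ref{nec} belong to $W\cap C^\infty(\R^N)$. This proves the last sentence of Theorem \ref{main} and completes its proof.

\section{Examples}\label{examples}

\textbf{Example 1.} Let $m=1$, $j=0$, $q=\infty$ and $p,r<\infty$. This is the setting of \cite{R2}, where the letters $b$ and $c$ stand for our $bp$ and $cr$. Let $p^*:=Np/(N-p)$ if $p<N$ and $p^*:=\infty$ otherwise. Alternative (ii) of Theorem \ref{main} cannot occur, and (C3) excludes $\theta=0$. Then (C5) reduces to $\alpha\gamma>0$, which makes (C4) void. Apart from (C1), what remains is
\[
\alpha\gamma>0,\qquad0<\theta\le\min\{1,p^*/r\},\qquad\theta\ge p/r\ \text{ if }\gamma=\beta.
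\]
For $r\ge1$ these are the conditions of \cite{R2}, and they persist for $0<r<1$ in every dimension. When $\alpha=\beta=\gamma\ne0$, inequality \eqref{M} holds exactly for $p/r\le\theta\le\min\{1,p^*/r\}$. The inequalities stated in \cite{R2} correspond to the right endpoint.

\smallskip
\textbf{Example 2.} Let $q=\infty$, $j=0$, $b=c=0$ and $r<\infty$, with $m$ arbitrary. Again $\theta>0$. Since $\gamma=-N/r<0$, (C4) is void and (C5) means $a>0$. By (C1), $\delta_\theta=(1-\theta)a$. Thus the conditions $|x|^au\in L^\infty$ and $\nabla^mu\in L^p$ define a space continuously embedded in $L^r(\R^N)$ exactly in the following three cases:
\begin{itemize}
\item[(a)] $\frac1r>\frac1p-\frac mN$ and $a>\frac Nr$;
\item[(b)] $\frac1r=\frac1p-\frac mN$ and $a>0$;
\item[(c)] $\frac1r<\frac1p-\frac mN$ and $0<a<\frac Nr$.
\end{itemize}
The embedding is compact in cases (a) and (c), and not in case (b).

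\smallskip
\textbf{Example 3.} For $1\le p<\infty$, consider
\[
\||x|^{(a+b)/2}\nabla u\|_{2p}^2\le C\,\||x|^b\nabla^2u\|_p\,\||x|^au\|_\infty .
\]
Here $\theta=\frac12$, $\sigma_\theta=\delta_\theta=0$ and $D=\{1\}$. By (C5), the inequality holds on $W$ if and only if $(a+1)(a+b+N/p)>0$. By (C4), it holds on $C_0^\infty(\Rs)$ for every $(a,b)\in\R^2$ except the single point $(-1,1-N/p)$.

\smallskip
\textbf{Example 4.} Let $\alpha=\beta=\gamma\in D$ and $\theta>0$. Conditions (C2) and (C4) give $N\theta\le N\sigma_\theta\le\theta m-j$, which requires $m-j\ge N$. This explains why no such multiplicative inequality exists when $m=1$ and $N\ge2$. At higher order they do exist. For instance, if $N=2$, then
\[
\|u\|_\infty^2\le C\,\||x|\nabla^2u\|_2\,\||x|^{-1}u\|_2
\]
whenever both factors on the right are finite.

\end{document}
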